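\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\Est}{\textsc{Estimate}}
\newcommand{\Thin}{\textsc{Thin}}

\begin{document}
\title{Approximation Schemes for Dense Minimum Constraint Satisfaction:\\ Sharp Density Thresholds and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which minimum constraint satisfaction problems have approximation schemes on everywhere-dense instances, for all finite domains and arities. Every constraint language either has a randomized approximation scheme at every positive density or is APX-hard at some positive density, and one can decide which. When values may carry prices we also locate the transition. Every language has a computable threshold $\delta^*$ with an approximation scheme above it and, unless NP has randomized subexponential algorithms, none below it. For minimizing the monochromatic edges in a coloring of a hypergraph the threshold has a closed form and needs no prices. The fragile problems of Karpinski and Schudy have $\delta^*=0$.
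\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose we must color the $n$ vertices of a $k$-uniform hypergraph with $q$ colors so that few edges are monochromatic. For $q=k=2$ this is MIN-UNCUT. For all other $q,k\ge2$ it is NP-hard to tell whether the optimum is zero, so no approximation ratio is attainable. Call the hypergraph \emph{$\delta$-dense} if every vertex lies in at least $\delta\binom{n-1}{k-1}$ edges. How much density does an approximation scheme need?

\begin{theorem}\label{thm:color}
Let $q,k\ge 2$ and
\[
\delta^*=1-\Bigl(q-2+2^{(k-2)/(k-1)}\Bigr)^{-(k-1)} .
\]
Minimizing the number of monochromatic edges in a $q$-coloring of a $\delta$-dense $k$-uniform hypergraph has a randomized polynomial-time approximation scheme (PTAS) if $\delta>\delta^*$, and is APX-hard if $0<\delta<\delta^*$.
\end{theorem}

The threshold is $(q-2)/(q-1)$ for graphs and $1/2$ for 2-coloring 3-uniform hypergraphs.

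We show that every minimum constraint satisfaction problem has such a threshold. A \emph{language} $\Gamma$ is a nonempty set of $k$-ary relations on a finite domain $D$. An instance of MIN-CSP$(\Gamma)$ applies relations of $\Gamma$ to tuples of distinct variables, and the goal is to violate as few of these constraints as possible. The instance is $\delta$-dense if the hypergraph of constrained $k$-sets is. In the \emph{priced} problem the input also contains rationals $\price_v(a)\ge0$, and we pay $\price_v(a)$ for giving variable $v$ the value $a$. Prices can express terminals, as in multiway cut, and lists of allowed values.

\begin{theorem}\label{thm:threshold}
Every language $\Gamma$ has a computable algebraic threshold $\delta^*\in[0,1]$, given in Definition~\ref{def:threshold}, with the following properties.
\begin{enumerate}
\item[(a)] If $\sigma=\delta-\delta^*>0$, then $\delta$-dense priced MIN-CSP$(\Gamma)$ has a randomized $(1+\epsilon)$-approximation algorithm with runtime $n^{O(1/\sigma^2)}\,2^{O(1/(\epsilon\sigma)^6)}$.
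\item[(b)] If $0<\delta<\delta^*$, it has no randomized PTAS unless $\mathrm{NP}\subseteq\bigcap_{\alpha>0}\mathrm{BPTIME}(2^{n^\alpha})$. For $k=2$ it is APX-hard.
\end{enumerate}
\end{theorem}

Karpinski and Schudy~\cite{KS09} gave linear-time schemes, at every positive density, for \emph{fragile} languages. In these, no two tuples of a relation differ in exactly one coordinate. The Gale-Berlekamp game and the nearest codeword problem are examples. They imposed fragility because some dense MIN-CSPs have no PTAS. Our next theorem gives the exact condition in their setting, which has no prices.

\begin{theorem}\label{thm:dichotomy}
For every language $\Gamma$ one of the following holds, and an algorithm given $\Gamma$ can tell which.
\begin{enumerate}
\item[(a)] For every $\delta>0$, $\delta$-dense MIN-CSP$(\Gamma)$ has a randomized PTAS.
\item[(b)] For some $\delta>0$, $\delta$-dense MIN-CSP$(\Gamma)$ is APX-hard.
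\end{enumerate}
\end{theorem}

The dichotomy comes from an equivalence that holds for every approximation ratio. A \emph{line} of $\Gamma$ is a nonempty set of values obtained by fixing all but one coordinate of a relation. In the \emph{residual problem} $\Res(\Gamma)$ each variable is confined to a given line, and the arguments of a constraint may be constants as well as distinct variables. Constraints may be repeated, and \emph{no density is assumed}. A language is a \emph{core} if every map $D\to D$ preserving all its relations is a bijection. Every language can be restricted to a core without changing any optimum.

\begin{theorem}\label{thm:equiv}
Let $\Gamma$ be a core, $\rho\ge1$ and $\epsilon>0$.
\begin{enumerate}
\item[(a)] A polynomial-time $\rho$-approximation for $\Res(\Gamma)$ yields a randomized one of ratio $\rho(1+\epsilon)$ for $\delta$-dense MIN-CSP$(\Gamma)$, for every $\delta>0$. Here $\rho$ may be a nondecreasing function of $n$.
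\item[(b)] There is $\delta_0=\delta_0(\Gamma)>0$ such that a polynomial-time $\rho$-approximation for $\delta_0$-dense MIN-CSP$(\Gamma)$ yields one of ratio $\rho+\epsilon$ for $\Res(\Gamma)$.
\end{enumerate}
\end{theorem}

A language is fragile exactly when all its lines are single values, and then the residual problem is trivial. A Boolean core that is not fragile has the line $\{0,1\}$, so its residual problem contains all of its instances. Hence every Boolean language is fragile, or solvable exactly in polynomial time on all instances, or APX-hard at some density. In this sense the condition of~\cite{KS09} is the best possible one on two values.

Theorem~\ref{thm:equiv} also gives algorithms where there is no PTAS. For 3-coloring graphs every line has two values, so the residual problem is a case of 2CNF deletion. By~\cite{ACMM05}, the minimum number of monochromatic edges can therefore be approximated within $O(\sqrt{\log n})$ at every positive density.

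Our results have three limits. The schemes do not run in linear time. We do not classify the density $\delta=\delta^*$, so complete instances are not covered when $\delta^*=1$. Without prices, we locate the transition only for the problems of Theorem~\ref{thm:color}.

\bigskip

Sections~\ref{sec:alg} and~\ref{sec:analysis} prove Theorem~\ref{thm:threshold}(a). Section~\ref{sec:hard} proves Theorems~\ref{thm:threshold}(b) and~\ref{thm:color}, and Section~\ref{sec:pure} proves Theorems~\ref{thm:dichotomy} and~\ref{thm:equiv}.

\subsection*{Related Work}

Arora, Karger and Karpinski~\cite{AKK95} approximated dense problems by guessing the optimum on a sample of logarithmic size, and our algorithm starts the same way. Bazgan, Fernandez de la Vega and Karpinski~\cite{BFK03} gave schemes for some dense Boolean MIN-CSPs and showed others to be hard. The closest work is~\cite{KS09}. From it we take the idea of charging additive errors to variables that are costly in the optimum. Fixing variables greedily, one piece at a time, goes back to Goldreich, Goldwasser and Ron~\cite{GGR98}; see also~\cite{MS08}.

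A recent series of papers treats \emph{complete} instances~\cite{ALS25,ALMS25,CFLL26}. In particular, Chae, Fan, Lee and Lee~\cite{CFLL26} nearly determine their approximability for symmetric Boolean predicates. Completeness is a much stronger assumption than density, and neither those results nor ours imply the other.

Density thresholds have been studied for decision problems. Edwards~\cite{Edw86} showed that $q$-colorability of graphs becomes polynomial above density $(q-3)/(q-2)$, and D\'iaz, Ne\v{s}et\v{r}il and Serna~\cite{DNS00} found thresholds for some homomorphism problems. By Theorem~\ref{thm:color}, approximating the number of monochromatic edges needs strictly more density than deciding whether it is zero.

Our threshold is defined through a graph on pairs of values, adapted from the one Kolmogorov and \v{Z}ivn\'y~\cite{KZ13} use for exact minimization with unary costs; see also~\cite{DJKK08}. We rely on the classification of finite-valued CSPs by Thapper and \v{Z}ivn\'y~\cite{TZ16,KTZ15} and on Khot's quasi-random PCP~\cite{Kho06}. We also use the following form of the hardness of MAX-CUT~\cite{AK00}: for some $c>0$, it is NP-hard to approximate the maximum cut of an $m$-vertex graph of maximum degree 3 within an additive $cm$.

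\section{Algorithm Above the Threshold}\label{sec:alg}

\subsection{Intuition}

A sample of the optimum tells us roughly what each variable would pay for each value. Some variables pay $\Omega(n^{k-1})$ whatever they do. Call their set $T$. We can afford an additive error of $\epsilon|T|n^{k-1}$, so these variables can be set greedily. Every other variable has a list of values that cost almost nothing. In a fragile problem the list has one element. In general the density limits which lists can occur, because a list must satisfy nearly all constraints of its variable.

Two kinds of constraints remain. Those that avoid $T$ must be optimized exactly, since $T$ may be tiny. They link the variables into a constant number of groups. Those with one variable in $T$ number $O(|T|n^{k-1})$, so they can be estimated by sampling. We optimize one group at a time, and this works if both kinds of constraints are submodular \emph{within} each group. The threshold is the density above which this is guaranteed.

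\subsection{Model}

Let $q=|D|$ and $k\ge2$. We may assume that $\Gamma$ is closed under permuting coordinates. Each $k$-set of variables carries at most $M$ constraints, where $M$ is any fixed constant; our hard instances have $M=1$. Constants in $O(\cdot)$ may depend on $\Gamma$ and $M$, and runtimes omit a polynomial in the bit length of the prices. Let $V$ be the set of variables, $N=\binom{n-1}{k-1}$, and $x^*$ an optimal assignment. We write $x[v\gets a]$ for $x$ with the value of $v$ changed to $a$. For $R\in\Gamma$, let $f_R$ be $0$ on the tuples of $R$ and $1$ elsewhere.

A tuple $t\in D^{k-1}$ \emph{admits} a set $L\subseteq D$ if some $R\in\Gamma$ contains $(a,t)$ for all $a\in L$. For a distribution $\mu$ on $D$ let
\[
\deg_\mu(L)=\Pr_{t\sim\mu^{k-1}}[\,t\text{ admits }L\,].
\]
A \emph{complex} $\cL$ is a nonempty family of nonempty subsets of $D$ that is closed under taking nonempty subsets. A value $a$ is \emph{cheap} if $\{a\}\in\cL$. Let
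\[
\delta(\cL)=\max_{\mu}\ \min_{L\in\cL}\ \deg_\mu(L),
\]
where $\mu$ ranges over the distributions on cheap values.

For ordered pairs $e=(a,b)$ and $e'=(c,d)$ and a \emph{context} $t\in D^{k-2}$, define
\[
\Delta_R(e,e';t)=f_R(a,c,t)+f_R(b,d,t)-f_R(a,d,t)-f_R(b,c,t).
\]
Replacing $e$ by its reverse $\bar e=(b,a)$ changes the sign, and so does reversing $e'$. A context is cheap if all its entries are. The \emph{pair graph} of $\cL$ has a node $(a,b)$ for all $a\ne b$ with $\{a,b\}\in\cL$. Nodes $e,e'$ are adjacent if $\Delta_R(e,e';t)<0$ for some $R\in\Gamma$ and some cheap $t$. This graph is undirected and may have loops. Write $e\sim e'$ if a walk of positive length joins $e$ to $e'$.

\begin{definition}\label{def:threshold}
A complex is \emph{wild} if $\Delta_R(e,e';t)>0$ for some $R\in\Gamma$, some nodes $e\sim e'$, and some context $t$ with at most one entry that is not cheap. Otherwise it is \emph{tame}. The threshold $\delta^*$ is the maximum of $\delta(\cL)$ over all wild complexes, or $0$ if there are none.
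\end{definition}

Each $\deg_\mu(L)$ is a polynomial in $\mu$ with integer coefficients. So $\delta^*$ is algebraic and computable, by quantifier elimination over the reals. For $k=2$ it is found by linear programming. In a fragile language no tuple admits two values, so $\delta^*=0$.

\subsection{Algorithm}

We describe the algorithm as if it could query entries of $x^*$. The real algorithm fixes its random bits, tries all sequences of answers, and returns the best assignment found. It abandons a run when a step cannot be carried out.

The algorithm gradually modifies a hidden assignment $y$, initially $x^*$. Each $y_v$ is always a known function of $x^*_v$, so $y$ can be queried too. In the two subroutines below, $U\subseteq V$ is a set of variables, $B\subseteq U$, and
\begin{equation}\label{eq:H}
H=\sum_{I\in\binom Ur}h_I ,\qquad 0\le h_I\le w,\quad 1\le r\le k,
\end{equation}
where $h_I$ is a known function of the variables in $I$.

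\paragraph{$\Est(H,B,\gamma)$.} Fix an order on $U$. Draw $s=\lceil\gamma^{-2}\rceil$ independent uniform sequences from $U^{r-1}$ and query $y$ on their entries. For a set $I$ meeting $B$, let $j=|I\setminus B|$. Let $\omega_I$ be $|U|^j/s$ times the number of sequences whose first $j$ entries list $I\setminus B$ in increasing order. Return the function
\[
\hat H(x_B)=\sum_{I\cap B\neq\emptyset}\omega_I\,h_I(x_B,y_{U\setminus B}).
\]
It involves only queried entries of $y$.

\paragraph{$\Thin(G,H,B,\gamma)$.} Here $G$ is a known function, and each variable $v$ has a list that contains $y_v$. Each list is divided into \emph{neutral classes}: for $a,b$ in one class, $G(x[v\gets a])-G(x[v\gets b])$ is the same for all assignments $x$ from the lists.

Split $B$ into $O(1/\gamma)$ pieces of size at most $\lceil\gamma n\rceil$ and treat the pieces $P$ in turn. Run \Est{} with set $P$ and parameter $\gamma$ on the terms of $H$ that have exactly one variable in $P$. The result has the form $\sum_{v\in P}\lambda_v(x_v)$. For each $v\in P$, keep from each class only one value $a$, chosen to minimize $G(x[v\gets a])+\lambda_v(a)$. By neutrality the choice does not depend on $x$. Replace $y_v$ by the value kept from its class.

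\medskip

Algorithm~\ref{alg:main} uses the parameters $\eta=\sigma/(10q)$ and $\gamma=c\epsilon\eta$, where $\epsilon\le 1$ and $c>0$ is a small constant. We assume $n\ge k^2/\eta$, since smaller instances can be solved by brute force. Let $\beta(v,a)$ be $\price_v(a)$ plus the number of constraints on $v$ violated by $x^*[v\gets a]$.

\begin{algorithm}[tb]
\caption{Approximation scheme for density $\delta>\delta^*$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Query $x^*$ on $O(\eta^{-2}\log n)$ random $(k-1)$-subsets of $V$. Let $\hat\beta(v,a)$ be $\price_v(a)$ plus the resulting unbiased estimate of the number of violated constraints.
\STATE Let $T_0=\{v:\min_a\hat\beta(v,a)>2\eta N\}$. Let $T=T_0$ if $|T_0|\le\gamma n$, and $T=V$ otherwise.
\STATE Run $\Thin(\text{prices},\text{violated constraints},T,\gamma^2)$, where every list is $D$ and forms one class. This fixes $y$ on $T$. If $T=V$, return $y$.
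\STATE Let $U=V\setminus T$. For $v\in U$ let $L_v=\{a:\hat\beta(v,a)\le4\eta N\}$. Let $\cL$ consist of the nonempty subsets of these lists.
\STATE Substitute the values of $T$. Let $G$ be the total price plus the number of violated constraints that avoid $T$. Let $H$ count the violated constraints with exactly one variable in $T$.
\STATE Run $\Thin(G,H,U,\gamma)$ on the lists $L_v$, with the classes of Lemma~\ref{lem:tame}(1).
\STATE Let $U_i$ be the set of variables whose thinned list has at least two values and is ordered by the component $K_i$, as in Lemma~\ref{lem:tame}(2). Let $x^0$ be any assignment from the thinned lists.
\FOR{each $i$}
\STATE Let $\hat H=\Est(H,U_i,\gamma)$. Set $y$ on $U_i$ to an assignment from the thinned lists that minimizes $G(x_{U_i},x^0_{U\setminus U_i})+\hat H(x_{U_i})$.
\ENDFOR
\STATE Return $y$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

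We begin with the subroutines.

\begin{lemma}\label{lem:est}
Let $H_B(x_B)=\sum_{I\cap B\ne\emptyset}h_I(x_B,y_{U\setminus B})$. The output of $\Est(H,B,\gamma)$ satisfies
\[
\mathbf E\Bigl[\max_{x_B}\bigl|\hat H(x_B)-H_B(x_B)\bigr|\Bigr]=O(\gamma w|B|n^{r-1}).
\]
\end{lemma}

\begin{proof}
Fix a nonempty $J\subseteq B$ with $|J|\le r$ and an assignment to $J$. The terms of $\hat H$ with $I\cap B=J$ sum to an average of $s$ independent random variables in $[0,wn^{r-|J|}]$. Their mean is the corresponding part of $H_B$, so the expected error in this part is at most $\gamma wn^{r-|J|}$. The maximum in the lemma is at most the sum of these errors over all $J$ and all assignments to $J$. There are at most $|B|n^{i-1}$ sets $J$ of size $i$, each with $O(1)$ assignments.
\end{proof}

Say that a step \emph{loses} $\ell$ if it increases the objective at $y$ by at most a nonnegative random variable of expectation at most $\ell$.

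\begin{lemma}\label{lem:thin}
$\Thin(G,H,B,\gamma)$ makes $O(\gamma^{-3})$ queries and loses $O(\gamma w|B|n^{r-1})$ in the objective $G+H$.
\end{lemma}

\begin{proof}
Consider one piece $P$. Changing its variables one at a time shows, by neutrality, that $G(y)+\sum_{v\in P}\lambda_v(y_v)$ does not increase. By Lemma~\ref{lem:est}, replacing $\sum_v\lambda_v$ by the terms it estimates loses $O(\gamma w|P|n^{r-1})$. The terms with two or more variables in $P$ total at most $w|P|(|P|-1)n^{r-2}\le\gamma w|P|n^{r-1}$. The remaining terms do not change. Now sum over the pieces, each of which makes $O(\gamma^{-2})$ queries.
\end{proof}

By Hoeffding's inequality and a union bound, with probability at least $9/10$ we have
\begin{equation}\label{eq:good}
|\hat\beta(v,a)-\beta(v,a)|\le\eta N\qquad\text{for all $v$ and $a$}.
\end{equation}
We condition on this event from now on.

\begin{lemma}\label{lem:lists}
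We have $\OPT\ge\eta N|T_0|/k$. For every $v\in U$ we have $x^*_v\in L_v$, and there are at least $(\delta-5q\eta)N$ sets $J\in\binom{V\setminus\{v\}}{k-1}$ such that $x^*_J$ admits $L_v$.
\end{lemma}

\begin{proof}
Every $v\in T_0$ has $\beta(v,x^*_v)>\eta N$, and $\sum_v\beta(v,x^*_v)\le k\,\OPT$. This proves the first claim.

Let $v\in U$. By optimality $x^*_v$ minimizes $\beta(v,\cdot)$, so $\beta(v,x^*_v)\le3\eta N$ and $x^*_v\in L_v$. Every $a\in L_v$ has $\beta(v,a)\le5\eta N$. So at most $5q\eta N$ constraints on $v$ are violated by $x^*[v\gets a]$ for some $a\in L_v$. Any other constraint, on a set $J\cup\{v\}$, shows that $x^*_J$ admits $L_v$.
\end{proof}

\begin{lemma}\label{lem:istame}
If $T\ne V$, then $\cL$ is tame.
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of $x^*_u$ for uniform $u\in U$. By Lemma~\ref{lem:lists} it is supported on cheap values. Fix $v\in U$. A uniform sequence in $U^{k-1}$ is within statistical distance $k\gamma+k^2/n\le2\eta$ of a uniform sequence of distinct elements of $V\setminus\{v\}$. Therefore every nonempty $L\subseteq L_v$ satisfies
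\[
\deg_\mu(L)\ge\deg_\mu(L_v)\ge\delta-5q\eta-2\eta>\delta^* .
\]
So $\delta(\cL)>\delta^*$, and $\cL$ cannot be wild.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\cL$ be tame. There are distinct components $K_1,\dots,K_m$ of its pair graph, each containing an edge, with the following properties.
\begin{enumerate}
\item On each $L\in\cL$, the relation ``$a=b$, or the node $(a,b)$ has no edges'' is an equivalence.
\item If $L\in\cL$ consists of two or more pairwise inequivalent values, then there are an index $i$ and a linear order on $L$ such that $(a,b)\in K_i$ whenever $a<b$.
\item For cheap $t$ we have $\Delta_R(e,e';t)=0$ if $e$ has no edges, or if $e\in K_i$ and $e'\in K_j$ with $i\neq j$.
\item If $e,e'\in K_i$ and at most one entry of $t$ is not cheap, then $\Delta_R(e,e';t)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversal is an automorphism of the pair graph. No node satisfies $e\sim\bar e$. Otherwise $e$ has a neighbor $e'$, with $\Delta_R(e,e';t)<0$ for a cheap $t$. Then $\bar e\sim e'$ and $\Delta_R(\bar e,e';t)>0$, so $\cL$ is wild. Thus the components that contain an edge come in pairs $K\ne\bar K$. Choose one from each pair to get $K_1,\dots,K_m$.

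Part 4 is the definition of tameness. If $\Delta_R(e,e';t)\ne0$ for a cheap $t$, then $e$ is adjacent to $e'$ or to $\bar e'$, which gives part 3. For distinct $a,b,c\in L$ we have
\begin{equation}\label{eq:triangle}
\Delta_R((a,b),e';t)+\Delta_R((b,c),e';t)+\Delta_R((c,a),e';t)=0 .
\end{equation}
So if two of these three nodes have no edges, neither does the third. This is part 1.

For part 2, let $a,b,c$ be pairwise inequivalent. Each of the three nodes has a nonzero term in~\eqref{eq:triangle} for some $R$, $e'$ and cheap $t$, and then a second node does too. Hence each of them lies in the same set $K_i\cup\bar K_i$ as one of the other two, so all three lie in one such set. It follows that one index $i$ serves for all pairs in $L$. Put $a<b$ when $(a,b)\in K_i$. This defines a tournament on $L$. Suppose $a<b<c<a$, and take a neighbor $e'$ of $(a,b)$ together with the $R$ and $t$ that give this edge. The first term of~\eqref{eq:triangle} is negative and, by part 4, the others are nonpositive. This is impossible, so the tournament is a linear order.
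\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Let $Z=\gamma|T_0|n^{k-1}$. In both cases of line 2 we have $\gamma|T|\le|T_0|$. So line 3 loses $O(Z)$, by Lemma~\ref{lem:thin} with $r=k$ and $w=M$.

Suppose the algorithm continues, so that $T=T_0$. On $U$ we still have $y=x^*$, and $x^*$ respects the lists. There are at most $M|T|^2n^{k-2}=O(Z)$ constraints with two or more variables in $T$. It therefore suffices to follow $G+H$. The function $H$ has the form~\eqref{eq:H} with $r=k-1$ and $w=M|T|$.

A \emph{mixed difference} of a function is the expression defining $\Delta$, taken in two of its variables with the others held fixed. On assignments from the lists, every mixed difference of $G$ is a sum of terms $\Delta_R$ with cheap contexts. By Lemma~\ref{lem:tame}(3) the classes in line 6 are therefore neutral, and that line loses $O(Z)$.

Now consider the iteration for $U_i$. By Lemma~\ref{lem:tame}(3), all mixed differences of $G$ between $U_i$ and $U\setminus U_i$ vanish on the thinned lists. So $G(x_{U_i},x^0_{U\setminus U_i})$ and $G(x_{U_i},y_{U\setminus U_i})$ differ by a constant. The iteration thus increases $G+H$ by at most twice the maximum error of $\hat H$. By Lemma~\ref{lem:est} all iterations together lose $O(Z)$. Afterwards $y$ is known, because a variable of $U$ that lies in no $U_i$ has only one value left.

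The function minimized in that iteration is a sum of prices and of nonnegative multiples of constraints. Each of these constraints has at most one argument in $T$, and its other arguments take cheap values. By Lemma~\ref{lem:tame}(2,4), all mixed differences along increasing pairs are nonpositive. Such a function on a product of chains is submodular~\cite{Top78} and can be minimized in polynomial time~\cite{Sch00}.

By Lemma~\ref{lem:lists} the total loss is $O(Z)=O(\gamma/\eta)\,\OPT$, which is at most $\epsilon\,\OPT/10$ for small $c$. By Markov's inequality and the probability of~\eqref{eq:good}, the output costs at most $(1+\epsilon)\OPT$ with probability at least $4/5$. The algorithm makes $O(\eta^{-2}\log n+\gamma^{-6})$ queries, and trying all answers gives the stated runtime.
\end{proof}

\section{Hardness Below the Threshold}\label{sec:hard}

\subsection{Intuition}

Below the threshold we can pad an instance whose lists lie in a wild complex until it is dense. Walks in the pair graph let us charge two variables for disagreeing. If the positive mixed difference has a cheap context, we can also charge them for agreeing, and we get MAX-CUT.

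A value that is not cheap is harder to exploit. A variable holding it may pay on the order of $n^{k-1}$ in the padding, which would drown any sparse gadget using that variable. But its constraints can be dense, and then they can charge for \emph{imbalance} among the other variables. The result is a problem like minimum bisection.

This second case does occur. On $D=\{0,1,2\}$, take the permutations of the relations $\{(a,b,c)\in\{0,1\}^3:a\le b\}$ and $\{(0,1,2),(1,0,2)\}$. The complex $\cL=\{\{0\},\{1\},\{0,1\}\}$ has $\delta(\cL)=1$, and it is wild only because of the context $t=2$.

\subsection{Gadgets}

Fix $0<\delta<\delta^*$. There are a wild complex $\cL$ and a distribution $\mu$ on its cheap values with $\deg_\mu(L)>\delta$ for all $L\in\cL$. By continuity we may take $\mu$ rational. We give a variable a \emph{list} by putting prohibitive prices on all other values.

\begin{lemma}\label{lem:pad}
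Consider a priced instance with $m$ variables and at most one constraint per $k$-set. Suppose every variable has a list in $\cL$, except for $A$ variables that each have a single allowed value. We can extend it to a $\delta$-dense instance with $O(m)$ variables, increasing the optimum by an efficiently computable amount that is $O(Am^{k-1})$.
\end{lemma}

\begin{proof}
For a large constant $\lambda$, add $\lambda\mu(a)m$ \emph{padding variables} with list $\{a\}$, for each $a\in D$. Put a satisfied constraint on each $k$-set of padding variables for which one exists. For an original variable with list $L\in\cL$, take each $(k-1)$-set of padding variables whose values admit $L$, and add a constraint that is satisfied by all of $L$. These constraints cost nothing. Every variable with a list $L\in\cL$, including each padding variable, now has density at least $\deg_\mu(L)-O(1/\lambda)\ge\delta$. Finally, join each of the $A$ exceptional variables to every $(k-1)$-set of padding variables by an arbitrary constraint. The cost of these constraints is fixed.
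\end{proof}

A variable of \emph{type} $e=(a,b)$ has list $\{a,b\}$, and we read $a$ as $0$ and $b$ as $1$. For variables $x,x'$ of types $e,e'$ and $\Delta=\Delta_R(e,e';t)$ we have
\begin{equation}\label{eq:affine}
f_R(x,x',t)=\Delta\,xx'+\text{affine}=-\tfrac{\Delta}{2}\,[x\ne x']+\text{affine}.
\end{equation}
Prices can cancel or add any affine function, up to a known constant that keeps them nonnegative.

Let $m$ be a size parameter. For each cheap value $a$ and each of the $k-2$ positions of a context, create a pool of $m$ variables with list $\{a\}$. Suppose $\Delta<0$ and $t$ is cheap. Applying $R$ to $x$, $x'$ and every tuple of pool variables that represents $t$ yields the cost $\frac{|\Delta|}{2}m^{k-2}[x\ne x']$.

If $e\sim e'$, take a walk of length at least two from $e$ to $e'$. Put a fresh variable at each inner step and apply this construction to each edge. Minimizing over the fresh variables leaves $\kappa m^{k-2}[x\ne x']$, where $\kappa\in\{1/2,1\}$ is the least $|\Delta|/2$ on the walk. We call $1/\kappa$ parallel copies of this gadget a \emph{link}. A link between distinct variables costs $m^{k-2}[x\ne x']$ plus a known constant that is $O(m^{k-2})$. Because of the fresh variables, no $k$-set gets two constraints.

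\subsection{Reductions}

We use the following consequence of Khot's quasi-random PCP. His bounds are $(1-O(1/r))2^{-(r-1)}$ and $2^{-r}+2^{-20r}$, for a large number $r$ of queries.

\begin{theorem}[\cite{Kho06}]\label{thm:khot}
For every $\alpha>0$ there are an integer $r$ and a randomized reduction, running in time $2^{O(s^\alpha)}$ on SAT formulas of size $s$, that outputs a set $P$ and a list $Q_1,\dots,Q_S$ of subsets of $P$ of size at most $r$. With high probability the following hold for a uniform index $j$.
\begin{itemize}
\item If the formula is satisfiable, some $\Pi\subseteq P$ of size $|P|/2$ has $\Pr[Q_j\subseteq\Pi]\ge1.5\cdot2^{-r}$.
\item Otherwise every $\Pi\subseteq P$ of size $|P|/2$ has $\Pr[Q_j\subseteq\Pi]\le1.01\cdot2^{-r}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Let $e\sim e'$ and $\Delta=\Delta_R(e,e';t)>0$ witness that $\cL$ is wild.

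\emph{Case 1: $t$ is cheap.} This is always so when $k=2$. Then $e$ is adjacent to $\bar e'$, so $e'\sim\bar e'$. A link along this walk, between two variables of type $e'$, costs $m^{k-2}[x=x']$. Given an $m$-vertex graph of maximum degree 3, use a variable of type $e'$ for each vertex and such a link for each edge, and apply Lemma~\ref{lem:pad}. The optimum is $O(m^{k-1})$. It equals a known constant plus $m^{k-2}$ times the least number of uncut edges. So the additive gap for MAX-CUT becomes a constant multiplicative gap.

\emph{Case 2: exactly one entry of $t$ is not cheap.} Take the output of Theorem~\ref{thm:khot}. We may assume that $|P|$ is large, since otherwise we can try all $\Pi$. Let $m=S|P|$ and $A=400r^2$. In this case constants may depend on $r$.

Create a Boolean variable $\pi_p$ for each $p\in P$. Create two sets $X$ and $Y$ of $m$ Boolean variables, each containing $S$ copies of every $\pi_p$, and let $\bar x$ and $\bar y$ be their averages. For each $j$ create $|P|$ Boolean variables $z$, and put $Q(z)=Q_j$. Define
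\[
\Psi=\sum_z\Bigl(1-z+\sum_{p\in Q(z)}2z(1-\pi_p)\Bigr)
+A\sum_{p}\sum_{\text{copies $u$ of }\pi_p}[u\ne\pi_p]
+Am\bigl(\bar x-\tfrac12\bigr)\bigl(\bar y-\tfrac12\bigr).
\]
Flipping one copy changes the last term by at most $A/2$. So at a minimum every copy agrees with its $\pi_p$. Let $\Pi=\{p:\pi_p=1\}$ and $|\Pi|=(\frac12+\xi)|P|$. Minimizing over the variables $z$ gives
\[
\frac{\min\Psi}{m}=\min_\Pi\ \bigl(1-\Pr[Q_j\subseteq\Pi]+A\xi^2\bigr).
\]
For a satisfiable formula this is at most $1-1.5\cdot2^{-r}$.

For an unsatisfiable formula it is at least $1-1.2\cdot2^{-r}$. If $\xi\le0$, enlarge $\Pi$ to size $|P|/2$ and apply Theorem~\ref{thm:khot}. If $\xi>1/(20r)$, then $A\xi^2>1$. In between, a random subset of $\Pi$ of size $|P|/2$ contains a given $Q_j\subseteq\Pi$ with probability at least $(1-o(1))(1+2\xi)^{-r}\ge0.9$. Hence $\Pr[Q_j\subseteq\Pi]\le(1.01/0.9)2^{-r}<1.2\cdot 2^{-r}$.

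It remains to realize $m^{k-2}\Psi$. Give the variables of $Y$ type $e'$ and all others type $e$. Since $2z(1-\pi)=[z\ne\pi]+z-\pi$, and since $e\sim e$ and $e\sim e'$, the first two sums are realized by prices and $O(m)$ links. For the last term, create $A/\Delta$ variables whose only allowed value is the entry of $t$ that is not cheap. Apply $R$ to each of them together with each variable of $X$, each variable of $Y$, and each tuple of pool variables representing the other $k-3$ entries of $t$. By~\eqref{eq:affine} these constraints cost $Am^{k-1}\bar x\bar y$ plus an affine function, which we correct with prices.

After Lemma~\ref{lem:pad}, the optimum is $O(m^{k-1})$ and equals a known constant plus $m^{k-2}\min\Psi$. So a $(1+\epsilon)$-approximation decides satisfiability, for an $\epsilon>0$ that does not depend on the formula. A PTAS would thus solve SAT in randomized time $2^{O(s^\alpha)}$ for every $\alpha>0$.
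\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Here $\Gamma$ has one relation $R$, consisting of the nonconstant tuples. For $e=(a,b)$ and $t=(a,\dots,a)$ we have $\Delta_R(e,e;t)>0$. If $\{a,b\}\in\cL$, it follows that $e$ is adjacent to $\bar e$, so $e\sim e$. Thus a complex is wild exactly when it contains a pair. Also $\deg_\mu(L)=1-\sum_{a\in L}\mu(a)^{k-1}$. So $\delta^*=1-\theta^{k-1}$, where $\theta$ is the least number for which some $\mu$ satisfies
\[
\mu(a)^{k-1}+\mu(b)^{k-1}\le\theta^{k-1}\qquad\text{and}\qquad\mu(c)\le\theta\ \text{ for all }c\ne a,b .
\]
By convexity, the largest value of $\mu(a)+\mu(b)$ allowed by the first condition is $2^{(k-2)/(k-1)}\theta$, attained when $\mu(a)=\mu(b)$. This gives the formula, and Theorem~\ref{thm:threshold}(a) gives the PTAS.

We prove hardness for $\delta<\delta^*$ without prices. Take a rational $\mu$ close to this optimum, so that all $q$ padding classes have linear size. Apply the construction of Lemma~\ref{lem:pad} to the vertices of a graph $(W,E)$ of maximum degree 3, as if their lists were $\{a,b\}$, and drop the prices. Fix sets $Z_a$ and $Z_b$ of $k-2$ padding vertices from classes $a$ and $b$. For each $uv\in E$ add the edges $\{u,v\}\cup Z_a$ and $\{u,v\}\cup Z_b$, which coincide when $k=2$.

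Consider a coloring of cost at most $|E|$, and the most frequent color of each class. If a vertex has the most frequent color of class $c$ and is joined to all $(k-1)$-subsets of that class, it lies in more than $|E|$ monochromatic edges, for large $\lambda$. So the $q$ most frequent colors are distinct, each class is monochromatic, and $W$ uses only the colors of classes $a$ and $b$. The optimum is therefore the least number of uncut edges of $(W,E)$, which is APX-hard.
\end{proof}

\section{Problems Without Prices}\label{sec:pure}

\subsection{Intuition}

The first four lines of Algorithm~\ref{alg:main} already reduce a dense instance to a residual one. For the converse we must build constants and lists without prices, and without changing the approximation ratio. In a core this can be done with constraints that the intended solution satisfies. We then classify the residual problems. The known classification allows a variable to repeat within a constraint and our model does not, so one further step is needed.

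A core with one value is trivial. In this section every core has $q\ge2$.

\subsection{Equivalence with the Residual Problem}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(a)]
Run lines 1--4 of Algorithm~\ref{alg:main} with $\eta=\delta/(10q)$. As in Section~\ref{sec:analysis}, with probability at least $4/5$ the hidden assignment costs at most $(1+\epsilon)\OPT$ and respects the lists. By Lemma~\ref{lem:lists} each $L_v$ is admitted by some tuple, so it is contained in a line. Confine $v$ to such a line and substitute the values of $T$. This is a residual instance of optimum at most $(1+\epsilon)\OPT$, and we apply the $\rho$-approximation to it.
\end{proof}

For the converse, let $J$ be a residual instance with $n$ variables and $m\ge1$ constraints. Add $\max(n,qk)$ new variables for each $a\in D$, called the \emph{anchors} of $a$. The \emph{light} constraints are those of $J$, with constants replaced by distinct anchors. The \emph{heavy} constraints are the following.
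\begin{itemize}
\item All constraints on $k$ distinct anchors that hold when the anchors of each $a$ take the value $a$.
\item For each variable $v$ with line $\{a:(a,t)\in R\}$, all constraints $R(v,u_1,\dots,u_{k-1})$ in which the $u_i$ are distinct and $u_i$ is an anchor of $t_i$.
\end{itemize}

\begin{lemma}\label{lem:anchor}
Given an assignment violating $\ell$ light and $h$ heavy constraints, we can find an assignment of $J$ of cost at most $\ell+mh$.
\end{lemma}

\begin{proof}
If $h\ge1$, any assignment of $J$ will do. So let $h=0$. For each $a$, some value $\varphi(a)$ is taken by at least $k$ anchors of $a$. The map $\varphi$ preserves all relations, so it is an automorphism.

Suppose an anchor of $a$ takes a value $b\ne\varphi(a)$. Every tuple of a relation is the image of one under $\varphi$. So the heavy constraints through this anchor show that, in any tuple of any relation, one occurrence of $\varphi(a)$ can be replaced by $b$ without leaving the relation. Repeating this, we see that the map sending $\varphi(a)$ to $b$ and fixing all other values preserves all relations. This is impossible in a core.

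Now apply $\varphi^{-1}$ to the assignment. The same constraints are violated, every anchor has its own value, and every variable of $J$ lies on its line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(b)]
Let $n'$ be the number of variables including the anchors, and let $h_0$ be the number of heavy constraints. In a core every value occurs in some tuple, since otherwise it could be mapped to another value. So each of the $n'$ variables lies in $\Omega(n'^{\,k-1})$ sets that carry a heavy constraint. A $k$-set carries at most $C=k!\,|\Gamma|$ heavy constraints.

Let $p$ be a large prime, and replace each variable by $p^2$ copies indexed by $\F_p^2$. Fix an order on the variables. For a $k$-set of variables and a choice of one copy of each, define the \emph{label} of the choice to be $ii'+j+j'\in\F_p$, where $(i,j)$ and $(i',j')$ index the first two copies. For a fixed label, these pairs of indices form a $p$-regular bipartite graph. Two distinct indices on one side have one common neighbor if their first coordinates differ, and none otherwise. So the second singular value of this graph is $\sqrt p$. By the expander mixing lemma, the number of choices with a given label in a product of $k$ sets of copies, of densities $\alpha_1,\dots,\alpha_k$, is at least
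\begin{equation}\label{eq:mix}
p^{2k-1}\bigl(\alpha_1\cdots\alpha_k-p^{-1/2}\bigr).
\end{equation}

Give each light constraint one label and each heavy constraint $\lfloor p/(2C)\rfloor\ge m$ labels, so that constraints on the same $k$-set have disjoint labels. Impose each constraint on all choices of copies that have one of its labels. The new instance has $n'p^2$ variables and at most one constraint per $k$-set. Each of its variables lies in $\Omega((n'p^2)^{k-1})$ constraints, so it is $\delta_0$-dense for some $\delta_0(\Gamma)>0$. Its optimum is at most $p^{2k-1}\OPT(J)$.

Take a $\rho$-approximate solution, and give each of the $n'$ variables the value of an independent uniform copy. Let $\ell$ and $h$ count the light and heavy constraints that are violated. Apply~\eqref{eq:mix} to each violating tuple of values, using the label of each light constraint and $m$ labels of each heavy one. We get
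\[
\mathbf E[\ell+mh]\le\rho\,\OPT(J)+m(1+h_0)\,q^kp^{-1/2}.
\]
For a prime $p$ of polynomial size, the last term is less than $\min(\epsilon,1)$. The method of conditional expectations and Lemma~\ref{lem:anchor} give an assignment of $J$ of cost less than $\rho\,\OPT(J)+\min(\epsilon,1)$. Costs are integers, so this is a $(\rho+\epsilon)$-approximation, even when $\OPT(J)=0$.
\end{proof}

\subsection{Complexity of the Residual Problem}

A \emph{valued language} $\Lambda$ is a finite set of rational-valued functions on a finite domain $E$. An instance asks to minimize a nonnegative rational combination of such functions, and a variable may repeat within a term. The \emph{basic LP} has a distribution on $E$ for each variable and a distribution on tuples for each term. The marginal of a term's distribution at each position must equal the distribution of the variable in that position. A function is \emph{expressible} if it is obtained from an instance by minimizing over some of the variables.

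\begin{theorem}[\cite{KTZ15,TZ16}]\label{thm:tz}
It is decidable whether the basic LP gives the optimum of every instance of $\Lambda$. If it does, optimal assignments can be found in polynomial time. If it does not, there is a set $E'\subseteq E$ with two properties.
\begin{itemize}
\item Restricting the domain to $E'$ changes the optimum of no instance.
\item Over $E'$, and with constants from $E'$ allowed as arguments, one can express a binary function whose minimizers are exactly $(a,b)$ and $(b,a)$, for some $a\ne b$.
\end{itemize}
\end{theorem}

The decidable criterion is the existence of a binary symmetric fractional polymorphism, which is a linear program depending only on $\Lambda$.

\begin{lemma}\label{lem:res}
For every core $\Gamma$, the problem $\Res(\Gamma)$ is solvable in polynomial time or APX-hard, and one can decide which.
\end{lemma}

\begin{proof}
Let $E$ be the product of all lines, so that $X\in E$ has a coordinate $X_L\in L$ for each line $L$. Let $\Lambda$ consist of the functions obtained from some $f_R$ by filling each position with a constant or with one coordinate of a new argument from $E$. A residual instance is an instance of $\Lambda$, in which each variable uses the coordinate of its own line. So if the basic LP solves $\Lambda$, then $\Res(\Gamma)$ is solvable in polynomial time.

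Otherwise fix an instance $I$ of $\Lambda$ with $\LP(I)<\OPT(I)$. Let $\mathrm{PR}(I)$ be the least value of an LP solution in which every term has the product distribution on its positions. We claim that $\mathrm{PR}(I)>\LP(I)$. If not, some product solution $\nu$ is optimal. Choose for each variable a value in the support of its distribution, and let $x$ be the resulting integral solution. The support of $x$ lies in that of $\nu$, so $(\nu-\tau x)/(1-\tau)$ is feasible for small $\tau>0$. Then $x$ costs at most $\LP(I)$, a contradiction.

For $m\ge k$ and $F\in\Lambda$ of arity $r$, define a function on the domain $E^m$ by
\[
F^{(m)}(X^1,\dots,X^r)=\text{the average of }F(X^1_{i_1},\dots,X^r_{i_r})\text{ over distinct }i_1,\dots,i_r .
\]
Replace each $F$ in $I$ by $F^{(m)}$. The new instance has LP value at most $\LP(I)$, by using constant vectors. Its optimum is at least $\mathrm{PR}(I)-O(1/m)$, by comparing sampling with and without replacement. Fix $m$ so large that the optimum exceeds the LP value. Let $\Lambda'$ consist of the functions $F^{(m)}$ and all functions obtained from them by fixing arguments. The basic LP does not solve $\Lambda'$.

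An instance of $\Lambda'$ becomes a residual instance when we replace each variable by its coordinates and scale the weights to integers. Since the indices $i_1,\dots,i_r$ are distinct, no variable repeats within a constraint.

Let $E'$ and the binary function $g$ be given by Theorem~\ref{thm:tz} for $\Lambda'$, and let $g_0$ be the minimum of $g$. For a graph of maximum degree 3, take two variables $v,v'$ for each vertex and consider
\[
\sum_{\text{edges }uv}\bigl(g(u,v)+g(u',v')\bigr)+C'\sum_v g(v,v').
\]
Expanding $g$ gives an instance of $\Lambda'$ of linear size and bounded weights, because $\Lambda'$ is closed under fixing arguments. Its optimum can be computed over $E'$. The variables $v,v'$ occur in at most six terms of the first sum. So for a large constant $C'$, every pair $(v,v')$ is $(a,b)$ or $(b,a)$ at an optimum. The optimum is then a known constant plus $g(a,a)+g(b,b)-2g_0>0$ times the least number of uncut edges. It is at most linear in the size of the graph, so the additive gap for MAX-CUT makes $\Res(\Gamma)$ APX-hard.
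\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Among the maps $D\to D$ that preserve all relations, take one with the smallest image. The restriction of $\Gamma$ to this image is a core. Applying the map to an assignment never increases its cost, so the two languages have the same approximability at every density. The theorem now follows from Lemma~\ref{lem:res} and Theorem~\ref{thm:equiv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM05}
A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev.
\newblock $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems.
\newblock In {\em 37th ACM STOC}, 2005.

\bibitem{AK00}
P.~Alimonti and V.~Kann.
\newblock Some APX-completeness results for cubic graphs.
\newblock {\em Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{ALMS25}
A.~Anand, E.~Lee, D.~Mazzali, and A.~Sharma.
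\newblock Min-CSPs on complete instances II: Polylogarithmic approximation for Min-NAE-3-SAT.
\newblock In {\em APPROX/RANDOM}, 2025.

\bibitem{ALS25}
A.~Anand, E.~Lee, and A.~Sharma.
\newblock Min-CSPs on complete instances.
\newblock In {\em ACM-SIAM SODA}, 2025.

\bibitem{AKK95}
S.~Arora, D.~Karger, and M.~Karpinski.
\newblock Polynomial time approximation schemes for dense instances of NP-hard problems.
\newblock In {\em 27th ACM STOC}, pages 284--293, 1995.

\bibitem{BFK03}
C.~Bazgan, W.~Fernandez de la Vega, and M.~Karpinski.
\newblock Polynomial time approximation schemes for dense instances of minimum constraint satisfaction.
\newblock {\em Random Structures and Algorithms}, 23(1):73--91, 2003.

\bibitem{CFLL26}
Y.~Chae, C.~Fan, D.~Lee, and E.~Lee.
\newblock Min-CSPs on complete instances III: Nearly optimal characterizations of approximation for symmetric CSPs.
\newblock arXiv:2611.13635, 2026.

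\bibitem{DJKK08}
V.~Deineko, P.~Jonsson, M.~Klasson, and A.~Krokhin.
\newblock The approximability of Max CSP with fixed-value constraints.
\newblock {\em J. ACM}, 55(4), 2008.

\bibitem{DNS00}
J.~D\'iaz, J.~Ne\v{s}et\v{r}il, and M.~Serna.
\newblock $H$-colorings of large degree graphs.
\newblock KAM Series preprint 465, Charles University, 2000.

\bibitem{Edw86}
K.~Edwards.
\newblock The complexity of colouring problems on dense graphs.
\newblock {\em Theoretical Computer Science}, 43:337--343, 1986.

\bibitem{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
\newblock Property testing and its connection to learning and approximation.
\newblock {\em J. ACM}, 45(4):653--750, 1998.

\bibitem{KS09}
M.~Karpinski and W.~Schudy.
\newblock Linear time approximation schemes for the Gale-Berlekamp game and related minimization problems.
\newblock In {\em 41st ACM STOC}, 2009.

\bibitem{Kho06}
S.~Khot.
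\newblock Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique.
\newblock {\em SIAM J. Computing}, 36(4):1025--1071, 2006.

\bibitem{KTZ15}
V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y.
\newblock The power of linear programming for general-valued CSPs.
\newblock {\em SIAM J. Computing}, 44(1):1--36, 2015.

\bibitem{KZ13}
V.~Kolmogorov and S.~\v{Z}ivn\'y.
\newblock The complexity of conservative valued CSPs.
\newblock {\em J. ACM}, 60(2), 2013.

\bibitem{MS08}
C.~Mathieu and W.~Schudy.
\newblock Yet another algorithm for dense max cut: Go greedy.
\newblock In {\em 19th ACM-SIAM SODA}, pages 176--182, 2008.

\bibitem{Sch00}
A.~Schrijver.
\newblock A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\newblock {\em J. Combinatorial Theory B}, 80(2):346--355, 2000.

\bibitem{TZ16}
J.~Thapper and S.~\v{Z}ivn\'y.
\newblock The complexity of finite-valued CSPs.
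\newblock {\em J. ACM}, 63(4), 2016.

\bibitem{Top78}
D.~M. Topkis.
\newblock Minimizing a submodular function on a lattice.
\newblock {\em Operations Research}, 26(2):305--321, 1978.

\end{thebibliography}

\end{document}
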